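\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sK}{sK}
\DeclareMathOperator{\ann}{ann}

\title{Strong Krull primes, supports, and flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Shapiro characterized flat and faithfully flat modules over an
arbitrary commutative ring by means of strong Krull primes and
torsion-freeness.  We give a short, self-contained proof of their theorem.
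We read the definition of a strong Krull prime as a condition on the supports
of certain kernels, after which only the exactness of tensoring with a flat
module is needed to control these primes.  The same argument shows that their
base change containment is an equality whenever the base ring is Noetherian,
with no finiteness or incomparability hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Over a Noetherian ring, tensoring with a flat module creates no new associated
primes.  Epstein and Yao \cite[Theorem 2.2]{EY} showed that this property
characterizes flatness among those modules that become flat over the total
quotient ring.  Over a general commutative ring there may be too few associated
primes for such a test.  A good substitute is the set $\sK_R N$ of \emph{strong
Krull primes} of a module $N$, which goes back to Hochster \cite{Ho} and McDowell
and was studied by Iroz and Rush \cite{IR}; see \cite[\S1]{ES} for the history.
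The main theorem of Epstein and Shapiro \cite[Theorem 3.3]{ES} uses these primes
to extend the Epstein--Yao criteria to all commutative rings.

Their proof, the only one we know, works one local ring at a time.  It relies
on the theorem that strong Krull primes localize, on a description of the
local case by $\Hom$-modules, on the compatibility of $\Hom$ with flat tensor
products, and on the fact that faithful flatness localizes.  It also quotes
the containment of the weakly associated primes in the strong Krull primes, and
it refers to \cite{EY} for four of the implications.

Here we prove the whole theorem directly from the definitions (see
Theorem~\ref{thm:flat}).  The reduction to local rings can be dropped if one
takes annihilators \emph{first} and localizes afterwards.  Write $N[I]$ for the
submodule of $N$ killed by an ideal $I$.  The definition of $\p\in\sK_R N$ says
exactly that $N[I]_\p\neq0$ for all finitely generated $I\subseteq\p$, and for a
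flat module $M$ one has
\[
(L\otimes_R M)[I]_\p\cong L[I]_\p\otimes_R M.
\]
This one formula settles both the flat and the faithfully flat case.  Apart
from elementary properties of localization and tensor products, the only
outside result we use is the ideal criterion for flatness.

The method also applies to a change of rings $R\to S$.  For an $R$-flat
$S$-module $M$, Epstein and Shapiro proved that $\sK_S(L\otimes_R M)$ contains
$\bigcup_{\p\in\sK_R L}\sK_S(M/\p M)$.  For Noetherian $R$ they obtained equality
when $L$ is finitely generated or $R\to S$ satisfies incomparability.  We show
that neither extra hypothesis is needed (see Theorem~\ref{thm:bc}).

In \S\ref{sec:basics} we give the definitions and the two observations on which
everything rests.  The flatness theorem is proved in \S\ref{sec:flat}, where we
also say which steps come from earlier work.  Change of rings is treated in
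\S\ref{sec:bc}, which is not needed for the flatness theorem.  Results of
\cite{ES} are numbered as in the arXiv version dated December 20, 2013.

\section{Basics}\label{sec:basics}

All rings are commutative with identity, and unadorned tensor products are over
$R$.  For an $R$-module $N$ and an ideal $I$, put $N[I]:=\{z\in N\mid Iz=0\}$.
The symbol $N[I]_\p$ means $(N[I])_\p$.

\begin{defn}
A prime ideal $\p$ of $R$ is a \emph{strong Krull prime} of $N$ if each finitely
generated ideal $I\subseteq\p$ satisfies $I\subseteq\ann z\subseteq\p$ for some
$z\in N$.  The set of these primes is denoted $\sK_R N$.
\end{defn}

Let $Q$ be the total quotient ring of $R$.  A module $N$ is \emph{torsion-free}
if every non-zerodivisor of $R$ acts injectively on $N$, or equivalently if
$N\to N\otimes Q$ is injective.  A flat module $M$ is \emph{faithfully flat} if
$N\otimes M\neq0$ whenever $N\neq0$.

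\begin{lemma}\label{lem:basic}
Let $N$ be an $R$-module and $\p$ a prime ideal.
\begin{enumerate}
\item\label{it:supp} $\p\in\sK_R N$ if and only if $N[I]_\p\neq0$ for every
finitely generated ideal $I\subseteq\p$.
\item\label{it:ker} If $I$ is finitely generated and $F$ is flat, then the
inclusion $N[I]\subseteq N$ induces an isomorphism
$N[I]\otimes F\cong(N\otimes F)[I]$.  In particular, $N[I]_\p\cong N_\p[I]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:supp}) The condition $I\subseteq\ann z$ says that $z\in N[I]$, and the
condition $\ann z\subseteq\p$ then says that $z/1\neq0$ in $N[I]_\p$.

(\ref{it:ker}) If $I=(a_1,\dots,a_n)$, then $N[I]$ is the kernel of the map
$N\to N^n$ given by $z\mapsto(a_1z,\dots,a_nz)$, and $-\otimes F$ preserves
kernels.  For the last assertion take $F=R_\p$.
\end{proof}

\section{The flatness criteria}\label{sec:flat}

We recall the ideal criterion \cite[Theorem 7.8]{Mat}: an $R$-module $M$ is flat
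if and only if
\[
\Tor_1^R(R/I,M)=\ker(I\otimes M\to M)
\]
vanishes for every finitely generated ideal $I$.

\begin{thm}[{Epstein--Shapiro \cite[Theorem 3.3]{ES}}]\label{thm:flat}
Let $M$ be a module over a commutative ring $R$ with total quotient ring $Q$.
Provided that $M\otimes Q$ is flat over $Q$, these five conditions are
equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is flat.
\item $\sK_R(L\otimes M)\subseteq\sK_R L$ for all $R$-modules $L$.
\item $L\otimes M$ is torsion-free whenever $L$ is.
\item $I\otimes M$ is torsion-free for all finitely generated ideals $I$.
\item $\Tor_1^R(R/I,M)$ is torsion-free for all finitely generated ideals $I$.
\end{enumerate}
With no assumption on $M$, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is faithfully flat.
\item $M\otimes Q$ is $Q$-flat, and $\sK_R(L\otimes M)=\sK_R L$ for all
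$R$-modules $L$.
\item $M$ is flat, and $\sK_R(L\otimes M)=\sK_R L$ for all simple $R$-modules $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\implies$(b) and (i)$\implies$(ii):
Let $M$ be flat, so that $M\otimes Q$ is $Q$-flat by base change.  For a prime
$\p$ and a finitely generated ideal $I$, Lemma~\ref{lem:basic}(\ref{it:ker}) gives
\begin{equation}\label{eq:key}
(L\otimes M)[I]_\p\cong L[I]_\p\otimes M.
\end{equation}
If this module is nonzero then $L[I]_\p\neq0$, and the converse holds when $M$
is faithfully flat.  Now apply Lemma~\ref{lem:basic}(\ref{it:supp}).

(b)$\implies$(c):
Let $L$ be torsion-free, and suppose that $a\in R$ kills a nonzero element $z$ of
$N:=L\otimes M$.  Choose a prime $\p$ minimal over $\ann z$, and let
$I\subseteq\p$ be finitely generated.  Since $\p R_\p$ is the radical of
$(\ann z)R_\p$, some power of $I$ kills the nonzero element $z/1\in N_\p$.  The
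last nonzero term of the chain
$(Rz)_\p\supseteq(Iz)_\p\supseteq(I^2z)_\p\supseteq\cdots$ lies in
$N_\p[I]\cong N[I]_\p$.  Hence $\p\in\sK_R N\subseteq\sK_R L$.  As $a\in\p$, it
follows that $a$ kills a nonzero element of $L$, so $a$ is a zerodivisor of $R$.

(c)$\implies$(d)$\implies$(e):
Submodules of torsion-free modules are torsion-free.  Apply this to
$I\subseteq R$ and to $\Tor_1^R(R/I,M)\subseteq I\otimes M$.

(e)$\implies$(a):
Let $I$ be finitely generated and $T:=\ker(I\otimes M\to M)$.  Since $Q$ is flat
over $R$, so is the flat $Q$-module $M\otimes Q$, and
\[
T\otimes Q\cong\ker(I\otimes M\otimes Q\to M\otimes Q)=0.
\]
By (e), $T$ embeds in $T\otimes Q$.  Thus $T=0$, and $M$ is flat by the ideal
criterion.

(ii)$\implies$(iii):
Flatness of $M$ follows from (b)$\implies$(a).

(iii)$\implies$(i):
For each maximal ideal $\m$ we have $\m\in\sK_R(R/\m)=\sK_R(M/\m M)$, so
$M/\m M\neq0$.  Any module $N\neq0$ has some $R/\m$ as a subquotient.  By
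flatness $N\otimes M$ then has $M/\m M$ as a subquotient, so it is nonzero.
\end{proof}

\begin{rmk}
The cycle of implications, and the ideas behind the steps
(c)$\implies$(d)$\implies$(e)$\implies$(a) and
(ii)$\implies$(iii)$\implies$(i), come from \cite{EY} and \cite{ES}.  Choosing a
minimal prime in (b)$\implies$(c) also follows \cite{ES}.  We have included the
proof of the known fact, quoted there, that such a prime is a strong Krull prime.

The closest precursor of \eqref{eq:key} is \cite[Lemma 3.2]{ES}, which treats the
maximal ideal of a local ring by means of the isomorphism
$\Hom_R(R/I,L\otimes M)\cong\Hom_R(R/I,L)\otimes M$.  That isomorphism is
Lemma~\ref{lem:basic}(\ref{it:ker}) in other notation.  The simplification comes
from combining it with Lemma~\ref{lem:basic}(\ref{it:supp}), which holds at every
prime of every ring.  As a result we need no separate local case, no comparison
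of $\sK_R$ with $\sK_{R_\p}$, and no passage of (faithful) flatness from $M$ to
$M_\p$.  When $M$ is an $R$-algebra, the implications (a)$\implies$(b) and
(i)$\implies$(ii) are due to Iroz and Rush \cite[Proposition 2.1 and
Theorem 2.2]{IR}.
\end{rmk}

\section{Strong Krull primes and base change}\label{sec:bc}

The containment in the next theorem is \cite[Theorem 4.1]{ES}, and for
completeness we give a condensed form of the proof found there.  As far as we
know, the converse is new in this generality.  Its proof adapts the socle
computation used in the depth formula for flat local homomorphisms
\cite[\S1.2]{BH}.

\begin{thm}\label{thm:bc}
Let $\varphi\colon R\to S$ be a ring map, $L$ an $R$-module, and $M$ an
$S$-module that is flat over $R$.  Then
\begin{equation}\label{eq:bc}
\sK_S(L\otimes M)\supseteq\bigcup_{\p\in\sK_R L}\sK_S(M/\p M).
\end{equation}
Conversely, if $P\in\sK_S(L\otimes M)$ and $\p:=\varphi^{-1}(P)$ is finitely
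generated, then $\p\in\sK_R L$ and $P\in\sK_S(M/\p M)$.  In particular,
\eqref{eq:bc} is an equality whenever $R$ is Noetherian.
\end{thm}

\begin{proof}
Put $N:=L\otimes M$.  Let $\p\in\sK_R L$ and $P\in\sK_S(M/\p M)$, and let
$J\subseteq P$ be a finitely generated ideal of $S$.  Choose $t\in M$ with
$J\subseteq(\p M:_S t)\subseteq P$.  Since $Jt$ is finitely generated,
$Jt\subseteq IM$ for some finitely generated ideal $I\subseteq\p$.  Choose $u\in L$
with $I\subseteq\ia:=\ann u\subseteq\p$.  By flatness, the embedding
$R/\ia\cong Ru\subseteq L$ induces an embedding $M/\ia M\hookrightarrow N$.  The
image of $t$ has annihilator $(\ia M:_S t)$, which lies between $J$ and $P$.
This proves \eqref{eq:bc}.

For the converse, note that $V:=L[\p]_\p$ is a vector space over $R_\p/\p R_\p$,
say with a basis indexed by $\Lambda$.  Since $\p$ is finitely generated and
$R\setminus\p$ acts invertibly on $M_P$, Lemma~\ref{lem:basic}(\ref{it:ker}) gives
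$S$-linear isomorphisms
\[
N[\p]_P\cong L[\p]\otimes M_P\cong V\otimes M_P\cong\bigoplus_\Lambda(M/\p M)_P.
\]
Let $J\subseteq P$ be a finitely generated ideal of $S$.  Then $\p S+J$ is also a
finitely generated subideal of $P$, so Lemma~\ref{lem:basic}, applied over $S$,
yields
\[
0\neq N[\p S+J]_P\cong\bigl(N[\p]_P\bigr)[J]\cong\bigoplus_\Lambda(M/\p M)[J]_P.
\]
Thus $(M/\p M)[J]_P\neq0$ for every such $J$, that is, $P\in\sK_S(M/\p M)$.
Moreover $\Lambda\neq\emptyset$, so $L[I]_\p\supseteq V\neq0$ for every ideal
$I\subseteq\p$, and $\p\in\sK_R L$.
\end{proof}

\begin{rmk}
For Noetherian $R$ one has $\sK_R L=\Ass_R L$, as one sees by taking $I=\p$ in the
definition.  Hence Theorem~\ref{thm:bc} contains \cite[Theorems 4.6 and 4.7]{ES},
whose proofs rest on primary decomposition and prime filtrations.  It is the
analogue for strong Krull primes of the classical formula for associated primes
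\cite[Chapter IV, \S2, no.~6]{Bou}.  The hypothesis on $\varphi^{-1}(P)$ cannot
simply be omitted, since \eqref{eq:bc} is strict in \cite[Example 4.2]{ES}.
\end{rmk}

\end{document}
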